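\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Sig}{\Sigma}
\newcommand{\de}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[Hardy inequalities with stratified and fractal singularities]{Weighted Hardy inequalities with stratified and fractal singularities on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\footnotesize{\bf Abstract.} Let $\Om\subset\R^N$ be a bounded Lipschitz domain and let $\Sig\subset\de\Om$ be compact. We solve the Brezis--Marcus problem for the weight $\dist(\cdot,\Sig)^{-2}$ whenever $(\Om,\Sig)$ is locally diffeomorphic to a pair of cones. The Hardy inequality holds with the optimal local constant, up to a lower order term, and the convergence of one integral is necessary and sufficient for a critical minimizer to exist. For an arbitrary measure on $\de\Om$ we prove the corresponding result for the optimal Hardy weight that it generates.}

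\section{Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain and let $\Sig\subset\de\Om$ be compact and nonempty. Write $d=\dist(\cdot,\de\Om)$ and $\delta=\dist(\cdot,\Sig)$. For $\lambda\in\R$ we study
\begin{equation}\label{eq:mu}
\mu_\lambda=\inf_{u\in H^1_0(\Om)}
\frac{\displaystyle\int_\Om p|\n u|^2\,dx-\lambda\int_\Om\eta\,\delta^{-2}u^2\,dx}
{\displaystyle\int_\Om q\,\delta^{-2}u^2\,dx},
\end{equation}
where, for some $\alpha\in(0,1)$,
\begin{equation}\label{eq:weights}
p,q,\eta\in C^{\alpha}(\overline\Om),\qquad p,q>0\text{ in }\overline\Om,\qquad \eta>0\text{ in }\Om,\qquad\eta=0\text{ on }\Sig .
\end{equation}

Suppose first that the data are smooth, that $\Sig$ is a closed submanifold of dimension $k$, and that $\max_\Sig q/p=1$. Then $\mu_\lambda=(N-k)^2/4$ precisely on a half-line $\lambda\le\lambda^*$, and there is a minimizer at $\lambda^*$ exactly when
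\begin{equation}\label{eq:BMS}
\int_\Sig\frac{d\s}{\sqrt{1-q/p}}<\infty .
\end{equation}
This is due to Brezis, Marcus and Shafrir \cite{BM,BMS} for $k=N-1$, to Fall \cite{Fall} for $k=0$, and to Fall and Mahmoudi \cite{FM} for $1\le k\le N-2$. The proofs perturb an explicit ground state of the flat problem.

Once $\Om$ or $\Sig$ has edges and vertices, there is in general no explicit ground state, and strata of several dimensions can be critical at the same time. Localization as in Davies \cite{D} identifies $\lim_{\lambda\to-\infty}\mu_\lambda$, but does not tell whether this limit is reached. To our knowledge, neither the existence of $\lambda^*$ nor a substitute for \eqref{eq:BMS} was known for general curvilinear polyhedra. We obtain both for the following class.

We call $(\Om,\Sig)$ \emph{locally conical} if for each $\s\in\de\Om$ there is a local $C^{1,\alpha}$ diffeomorphism $F$, with $F(\s)=0$ and $F'(\s)=\mathrm{Id}$, which maps $\Om$ and $\Sig$ near $\s$ onto cones $T_\s\Om$ and $T_\s\Sig$ near $0$. Here $T_\s\Sig=\emptyset$ if $\s\notin\Sig$. This is a version for pairs of the corner domains of \cite{Dauge}. It includes curvilinear Lipschitz polyhedra with any union of closed faces as singular set, and domains with conical points. In a smooth domain, $\Sig$ may have a boundary, corners or normal crossings.

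Let $\delta_\s=\dist(\cdot,T_\s\Sig)$, with $\delta_\s^{-2}=0$ if $\s\notin\Sig$. For $\s\in\Sig$ let $H(\s)$ be the best constant in $\int|\n u|^2\ge H\int\delta_\s^{-2}u^2$, $u\in C_c^\infty(T_\s\Om)$. Put
\[
\mu^*=\inf_{\s\in\Sig}H(\s)\frac{p(\s)}{q(\s)}\in(0,\infty).
\]

\begin{Theorem}\label{th:plateau}
Let $(\Om,\Sig)$ be locally conical and assume \eqref{eq:weights}. There is $\lambda^*\in\R$ such that
\[
\mu_\lambda=\mu^*\quad\text{for }\lambda\le\lambda^*,\qquad\mu_\lambda<\mu^*\quad\text{for }\lambda>\lambda^* .
\]
A minimizer exists for every $\lambda>\lambda^*$ and for no $\lambda<\lambda^*$.
\end{Theorem}

To describe the critical case we attach an exponent to each boundary point. The translations preserving both $T_\s\Om$ and $T_\s\Sig$ form a linear space $E_\s$. Let $k(\s)=\dim E_\s$ and $m=N-k(\s)$, and let $S_\s$ be the intersection of $T_\s\Om$ with the unit sphere of $E_\s^\perp$ (a point if $m=1$). For $0<\mu\le\mu^*$ define $\kappa_\mu(\s)\ge0$ and $a_\mu(\s)$ by
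\begin{equation}\label{eq:kappa}
\kappa_\mu(\s)^2=\frac{(m-2)^2}{4}+\inf_{\substack{\psi\in H^1_0(S_\s)\\ \|\psi\|_2=1}}\int_{S_\s}\Big(|\n\psi|^2-\mu\frac{q(\s)}{p(\s)}\frac{\psi^2}{\delta_\s^{2}}\Big),
\qquad a_\mu=\kappa_\mu-\frac{m-2}2 .
\end{equation}
The right-hand side of the first formula is nonnegative by the definition of $\mu^*$. The sets $\Gamma_j=\{\s\in\de\Om:k(\s)\le j\}$ are closed. Let $r_j(x)=\min\{1,\dist(x,\Gamma_j)\}$, let $r_{-1}=1$, and let $\s_j(x)$ be a Borel choice of nearest point of $\Gamma_j$. We set
\begin{equation}\label{eq:Psi}
\Psi_\mu(x)=\prod_{j=0}^{N-1}\Big(\frac{r_j(x)}{r_{j-1}(x)}\Big)^{a_\mu(\s_j(x))},\qquad
I(\mu)=\int_\Om\frac{\Psi_\mu^2}{\delta^2}\,dx ,
\end{equation}
where factors with $r_j=r_{j-1}$ are equal to $1$.

\begin{Theorem}\label{th:crit}
In the setting of Theorem \ref{th:plateau}, a minimizer for $\mu_{\lambda^*}$ exists if and only if $I(\mu^*)<\infty$. Moreover, uniformly for $\lambda\ge\lambda^*$ with $\mu_\lambda\ge\mu^*/2$,
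\begin{equation}\label{eq:law}
\lambda-\lambda^*\asymp\int_{\mu_\lambda}^{\mu^*}I(\mu)\,d\mu ,
\end{equation}
and a positive minimizer $u$ with $\int\eta\delta^{-2}u^2=1$ satisfies $u\asymp\Psi_{\mu_\lambda}$ in $\Om$.
\end{Theorem}

Here $\asymp$ means that each side is at most a constant times the other. If $\de\Om$ and the closed $k$-dimensional submanifold $\Sig$ are of class $C^{1,\alpha}$, then $\kappa_\mu^2=(N-k)^2/4-\mu q/p$ on $\Sig$, and polar coordinates give $I(\mu)\asymp\int_\Sig\kappa_\mu^{-1}d\s$. This recovers \eqref{eq:BMS}.

A single edge already leads to different behavior. By \cite{D} (see also \cite{BT}), the Hardy constant of a planar sector of opening $\beta$ equals $1/4$ up to a critical angle $\beta_c\approx1.546\pi$, and decreases strictly beyond it.

\begin{Corollary}\label{cor:edge}
Let $\Sig=\de\Om$. Assume that $\Om$ is locally conical with smooth charts, that $\Gamma=\Gamma_{N-2}$ is nonempty and that $k\ge N-2$ everywhere. Let $\beta(\s)$ be the opening angle at $\s\in\Gamma$.
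\begin{enumerate}
\item If $p=q=1$ and $\max\beta>\beta_c$, then $\mu_{\lambda^*}$ is attained if and only if
\[
\int_\Gamma(\max\beta-\beta(\s))^{-1/2}\,d\s<\infty .
\]
\item Let $\beta\equiv\beta_c$ and $g=1-q/p$. Assume that $\min_\Gamma g=0$, that $g>0$ on $\de\Om\setminus\Gamma$, and that $g(\xi)\ge c\,g(\s_{N-2}(\xi))$ for some $c>0$ and all $\xi\in\de\Om$. Then $\mu^*=1/4$, and $\mu_{\lambda^*}$ is attained if and only if
\[
\int_\Gamma(1-q/p)^{-3/4}\,d\s<\infty .
\]
\item If $\beta\equiv\beta_c$ and $p=q=1$, then $\frac14-\mu_\lambda\asymp(\lambda-\lambda^*)^4$ as $\lambda\downarrow\lambda^*$.
\end{enumerate}
\end{Corollary}

In the smooth case with $p=q=1$ there is never a critical minimizer, and \eqref{eq:law} gives the exponent $2$ in place of $4$. In case (1), by contrast, if the maxima of $\beta$ are nondegenerate, a critical minimizer exists exactly when $N\ge4$.

Our last result makes no assumption on $\Sig$, but replaces $\delta^{-2}$ in the denominator by a weight adapted to $\Sig$. Fix a smooth $f\ge0$ such that $\{f>0\}$ is a ball with closure in $\Om$, and let $G\in H^1_0(\Om)$ solve $-\Delta G=f$. Let $h_\xi$ be the Martin kernel with pole $\xi\in\de\Om$, normalized by $\int h_\xi f=1$. Given a finite positive measure $\nu$ with support $\Sig$, put
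\begin{equation}\label{eq:Wnu}
h=\int_\Sig h_\xi\,d\nu(\xi),\qquad W_\nu=\frac14\Big|\n\log\frac hG\Big|^2 .
\end{equation}
This is the construction of optimal Hardy weights by Devyver, Fraas and Pinchover \cite{DFP}. In a half-space, with $G=d$ and $\nu$ the Lebesgue measure of a $k$-plane, it gives exactly $\frac{(N-k)^2}4\delta^{-2}$.

\begin{Theorem}\label{th:measure}
Let $\Om$ be any bounded Lipschitz domain, let $\nu\ne0$ be any finite positive measure on $\de\Om$, and let $\Sig=\supp\nu$. Assume \eqref{eq:weights} and $\max_\Sig q/p=1$. Replace the denominator of \eqref{eq:mu} by $\int qW_\nu u^2$. Then the conclusions of Theorem \ref{th:plateau} hold with $\mu^*=1$, and $\mu_{\lambda^*}$ is attained if and only if
\[
\int_\Sig\frac{d\nu}{\sqrt{1-q/p}}<\infty .
\]
Moreover \eqref{eq:law} holds with $I(\mu)=\int_\Sig(1-\mu q/p)^{-1/2}d\nu$.
\end{Theorem}

For instance, $\nu$ may be a Hausdorff measure on a Cantor set, or harmonic measure. We make no claim about the Euclidean weight $\delta^{-2}$ for such general sets.

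The proofs use estimates for $\mu<\mu^*$ that remain uniform as $\mu\uparrow\mu^*$. The potential theory of Ancona \cite{A} and the estimates of Marcus \cite{M} apply in Lipschitz domains, but they require a coercivity which is lost in this limit. We show that a Carleson type condition on an approximate ground state is enough. To construct such a function we argue by induction on the codimension of the strata. We glue the \emph{logarithmic gradients} of local solutions, obtain a vector field with small curl, and integrate it. The main point is that the homogeneous solution on a cone depends H\"older continuously on the coefficients, up to the critical coupling.

Several ingredients come from earlier work. Variable exponents were used in \cite{BMS,FM}. The combination of a ground state transform with Moser's method for critical Hardy potentials is due to Filippas, Moschini and Tertikas \cite{FMT1,FMT2}; see \cite{BGT} for submanifolds of the boundary. Homogeneous solutions on cones were studied in \cite{DPP}. For minimizers in the unweighted problem on regular domains we refer to \cite{MMP,DPD}, and for upper bounds on the constant in arbitrary domains to \cite{Y}.

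\section{Preliminaries and notation}\label{s:prel}

In this section and the next, $\Om$ is a bounded Lipschitz domain or a Lipschitz epigraph, and $U=B_R(\s_0)$ with $\s_0\in\de\Om$. The letters $C,c,\theta$ denote positive constants that may change from line to line, with $\theta<1$. A constant or a radius is \emph{uniform} if it depends only on the geometry and on the bounds in the hypotheses.

For $\xi\in\de\Om$ let $\Om_r(\xi)=\Om\cap B_r(\xi)$, and let $\xi_r\in\Om_r(\xi)$ be a point with $d(\xi_r)\ge cr$. We fix $K$ large in terms of the Lipschitz constant. Each $x\in\Om_{2r}(\xi)$ can be joined to $\xi_r$, well inside $B_{Kr}(\xi)$, by a path on which
\begin{equation}\label{eq:chain}
\int\frac{ds}{d}\le C\log\frac{4r}{d(x)} .
\end{equation}
We say that $u\in H^1_{loc}(\Om\cap U)$ \emph{vanishes on $\de\Om$} in $U$ if $\chi u\in H^1_0(\Om)$ for all $\chi\in C_c^\infty(U)$. By Hardy's inequality in Lipschitz domains, this means that $\chi\n u$ and $\chi u/d$ belong to $L^2$.

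We consider operators $L=-\dv(A\n)-V$, with $A$ symmetric and
\[
M^{-1}\le A\le M,\qquad\|A\|_{C^\alpha}\le M,\qquad|V|\le Md^{-2}.
\]
The associated form is denoted by $\Q$. By the Harnack and Schauder estimates, a positive solution of $Lu=0$ in $B_{d(x)}(x)$ satisfies
\begin{equation}\label{eq:schauder}
d\,|\n\log u|+d^{1+\alpha}[\n\log u]_{C^\alpha}\le C\quad\text{in }B_{d(x)/2}(x).
\end{equation}
By interpolation we deduce the following. Let $u,\tilde u$ be positive solutions of two such equations and let $\psi=\log(\tilde u/u)$. If the oscillation of $\psi$, or the mean of $d^2|\n\psi|^2$, on $B_{d(x)/2}(x)$ is at most $\e$, then
\begin{equation}\label{eq:interp}
d(x)|\n\psi(x)|\le C\e^\theta .
\end{equation}

\subsection{Approximate ground states}
A distribution is \emph{negligible} if it equals $\dv b+b_0$, with $|b|\le Cd^{\theta-1}$ and $|b_0|\le Cd^{\theta-2}$. A positive locally Lipschitz function $\Phi$ on $\Om\cap U$ is a \emph{profile} for $L$ if, with $X=\n\log\Phi$,
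\begin{enumerate}
\item[(P1)] $|X|\le C/d$;
\item[(P2)] $\dv(AX)+AX\cdot X+V$ is negligible;
\item[(P3)] for every $\gamma>0$, and whenever $\xi\in\de\Om$ and $B_{Kr}(\xi)\subset U$,
\[
\int_{\Om_r(\xi)}\Phi^2d^{\gamma-2}\,dx\le C_\gamma\,r^{N-2+\gamma}\,\Phi(\xi_r)^2 .
\]
\end{enumerate}
For fields satisfying (P1), property (P2) is unaffected by adding $O(d^{\theta-1})$ to $X$ or $O(d^{\theta-2})$ to $V$. Testing (P2) with $\Phi^2v\zeta$ gives
\begin{equation}\label{eq:gs}
\Q(\Phi v,\Phi\zeta)=\int\Phi^2\big(A\n v\cdot\n\zeta+b\cdot\n(v\zeta)+b_*v\zeta\big),
\end{equation}
where $b_*=2b\cdot X-b_0=O(d^{\theta-2})$. By density, this holds whenever $\Phi v$ and $\Phi\zeta$ vanish on $\de\Om$ in $U$ and $\zeta=0$ near $\de U$.

The next lemma is proved by a chaining argument of a familiar kind, cf.\ \cite{HK}.

\begin{Lemma}\label{lem:sob}
Let $\Phi$ satisfy \emph{(P1)} and \emph{(P3)} in a sufficiently large ball centered at $\xi\in\de\Om$, with $\Phi(\xi_1)=1$, and let $\gamma>0$. There are uniform $\vartheta>1$ and $C$ such that
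\[
\Big(\int|v|^{2\vartheta}\Phi^2d^{\gamma-2}\Big)^{1/\vartheta}\le C\int\Phi^2|\n v|^2
\]
for all $v\in H^1_{loc}(\Om)$ vanishing outside $B_2(\xi)$.
\end{Lemma}

\begin{proof}
Flatten the boundary by a bi-Lipschitz map. For a cube $Q\subset\R^{N-1}$ of side $\ell$, put $\widehat Q=Q\times(0,\ell)$ and $T_Q=Q\times(\ell/2,\ell)$. Choose $Q_0$ of bounded size such that $v$ is supported in $\widehat Q_0$ and vanishes on $T_{Q_0}$. For a dyadic subcube $Q$ with parent $Q'$, let $v_Q$ be the mean of $v$ on $T_Q$, and put
\[
m_Q=\ell^{-2}\int_{T_Q}\Phi^2,\qquad e_Q=\int_{T_Q\cup T_{Q'}}\Phi^2|\n v|^2 .
\]
Then $v=\sum_{j\ge1}v_j$, where $v_j$ is the sum of $(v_Q-v_{Q'})1_{\widehat Q}+(v-v_Q)1_{T_Q}$ over the cubes of generation $j$. By (P1), $\Phi$ is comparable to a constant on $T_Q\cup T_{Q'}$, and $m_Q\ge c\ell^{C_1}$. The usual Sobolev--Poincar\'e inequality and (P3) give, for $\vartheta$ close to $1$,
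\[
\int|v_j|^{2\vartheta}\Phi^2d^{\gamma-2}\le C\sum_Q\Big(\frac{e_Q}{m_Q}\Big)^{\vartheta}\ell^\gamma m_Q
\le C\,2^{-j(\gamma-C_1(\vartheta-1))}\Big(\int\Phi^2|\n v|^2\Big)^{\vartheta}.
\]
Choose $\vartheta$ with $C_1(\vartheta-1)<\gamma$ and sum the norms over $j$.
\end{proof}

\begin{Lemma}\label{lem:pos}
Let $\Phi$ be a profile for $L$ in $U$. Then $\Q\ge0$ on $H^1_0(\Om_r(\s_0))$ for all $r$ below a uniform radius. If in addition $\Q(u)\ge\e\int u^2d^{-2}$ on this space for some $\e>0$, then $\Phi$ vanishes on $\de\Om$ in $B_r(\s_0)$.
\end{Lemma}

\begin{proof}
Lemma \ref{lem:sob}, H\"older's inequality, (P3) and scaling give
\[
\int\Phi^2v^2d^{\theta-2}\le Cr^\theta\int\Phi^2|\n v|^2
\]
for $v$ supported in $B_r(\s_0)$. Hence \eqref{eq:gs} yields $\Q(\Phi v)\asymp\int\Phi^2|\n v|^2$ for small $r$.

For the second assertion take $v=\chi d^\gamma$ with $\chi\in C_c^\infty(B_r(\s_0))$. By (P1) and (P3), $\Phi v\in H^1_0$. Therefore
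\[
\e\int\Phi^2v^2d^{-2}\le C\gamma^2\int\Phi^2v^2d^{-2}+C_\chi .
\]
Letting $\gamma\to0$ we get $\chi\Phi/d\in L^2$, and then $\chi\n\Phi\in L^2$ by (P1).
\end{proof}

\subsection{Comparison with positive solutions}

\begin{Lemma}\label{lem:comp}
Let $\Phi$ be a profile for $L$ and let $u$ be a positive solution of $Lu=0$ in $\Om\cap U$. Assume that both vanish on $\de\Om$ in $U$. Then, for $\xi\in\de\Om$ in a uniform neighborhood of $\s_0$ and $r$ below a uniform radius,
\[
\osc_{\Om_r(\xi)}\log(u/\Phi)\le Cr^\theta ,
\]
with uniform constants.
\end{Lemma}

\begin{proof}
Let $v=u/\Phi$. Rescale $B_r(\xi)$ to unit size and normalize $\Phi(\xi_1)=1$. Then (P1) and (P3) are preserved, while the bounds for $b$ and $b_*$ gain a factor $r^\theta$. Let $Y$ be a function with positive infimum on $\Om_K(\xi)$ such that $\Phi Y$ vanishes on $\de\Om$ and
\begin{equation}\label{eq:Y}
\int\Phi^2\big((A\n Y+b_1Y)\cdot\n\zeta+(b_2\cdot\n Y+b_3Y)\zeta\big)=0
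\end{equation}
for $\zeta$ as in \eqref{eq:gs}, where $|b_1|^2+|b_2|^2+|b_3|\le Cd^{\theta-2}$. We claim that
\begin{equation}\label{eq:harnack}
Y\asymp Y(\xi_1)\quad\text{in }\Om_1(\xi).
\end{equation}

Put $d\mathfrak m=\Phi^2d^{\theta-2}dx$. For $|s|\ge1$ test \eqref{eq:Y} with $\chi^2Y^{2s-1}$, truncating positive powers in the usual way. Negative powers are allowed because $\Phi$ vanishes on $\de\Om$. We obtain
\[
\int\Phi^2|\n(\chi Y^s)|^2\le Cs^2\|\chi\|^2_{C^1}\int_{\supp\chi}Y^{2s}\,d\mathfrak m .
\]
Moser's iteration with Lemma \ref{lem:sob} gives, for $Z=Y^{\pm1}$ and $1\le t<t'\le2$,
\[
\sup_{\Om_t(\xi)}Z^2\le C(t'-t)^{-C}\int_{\Om_{t'}(\xi)}Z^2\,d\mathfrak m .
\]
By the standard absorption argument (see \cite[Chapter 3]{HKM}), it follows that
\[
\sup_{\Om_1(\xi)}Z^\e\le C_\e\int_{\Om_2(\xi)}Z^\e\,d\mathfrak m\qquad\text{for every }\e\in(0,2).
\]
The interior Harnack inequality and \eqref{eq:chain} give $Z\le Cd^{-C_2}Z(\xi_1)$. Taking $\e$ with $\e C_2\le\theta/2$ and using (P3), we obtain \eqref{eq:harnack}.

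By \eqref{eq:gs}, the claim applies to $v+\e$ for every $\e>0$. So $v$ is comparable to a constant, say $1$, in a uniform neighborhood of $\s_0$. Returning to the original scale, the claim then applies to
\[
Y=v-\inf_{\Om_{Kr}(\xi)}v+r^\theta\qquad\text{and}\qquad Y=\sup_{\Om_{Kr}(\xi)}v-v+r^\theta ,
\]
with $b_1=\pm bv/Y$, $b_2=b$ and $b_3=\pm b_*v/Y$. Adding the two resulting inequalities gives
\[
\osc_{\Om_r(\xi)}v\le(1-c)\osc_{\Om_{Kr}(\xi)}v+Cr^\theta ,
\]
and iteration finishes the proof.
\end{proof}

\section{Construction of profiles for conical pairs}\label{s:cone}

Let $(\Om,\Sig)$ be locally conical. The pair $(T_\s\Om,T_\s\Sig)$ is the blow-up limit of $(\Om,\Sig)$ at $\s$. Hence it is unique, $k(\s)$ is invariant under diffeomorphisms, and $T_\s\Om$ is a Lipschitz epigraph with uniformly bounded constant. Through the chart and dilations, this pair is itself locally conical. At a boundary point $y\notin E_\s$, its tangent pair is invariant under translations along $E_\s$ and along $y$. Thus
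\begin{equation}\label{eq:strata}
k(y)=k(\s)\ \text{ for }y\in E_\s,\qquad k(y)>k(\s)\ \text{ for }y\in\de(T_\s\Om)\setminus E_\s .
\end{equation}
In particular the sets $\Gamma_j$ are closed. We put $\varrho(\s)=\dist(\s,\Gamma_{k(\s)-1})\in(0,\infty]$.

We need a class of operators that is stable under changes of variables. Let $z=(A,D)$ be a pair of symmetric matrix fields with $M^{-1}\le A,D\le M$ and $\|z\|_{C^\alpha}\le M$. Consider $L=-\dv(A\n)-V$, where
\[
|V-\delta_D^{-2}|\le Md^{\alpha-2},\qquad\delta_D(x)^2=\min_{\xi\in\Sig}D(x)(x-\xi)\cdot(x-\xi).
\]
We call $L$ \emph{admissible} in $U$ if there is $\e_0>0$ such that, for all $\s\in\Sig\cap U$,
\begin{equation}\label{eq:adm}
\int A(\s)\n u\cdot\n u\ge(1+\e_0)\int\delta_{D(\s)}^{-2}u^2,\qquad u\in C_c^\infty(T_\s\Om),
\end{equation}
the distance being taken to $T_\s\Sig$. \emph{No constant below depends on $\e_0$.} The exponent $a(\s)$ of $L$ is defined as in \eqref{eq:kappa}, with potential $\delta_{D(\s)}^{-2}$, after a linear change of variables that makes $A(\s)$ the identity.

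Under a $C^{1,\alpha}$ diffeomorphism $F$ with Jacobian $j$, the data become $j^{-1}F'AF'^{T}$ and $jF'^{-T}DF'^{-1}$, and the error in the potential is $O(\delta^{\alpha-2})=O(d^{\alpha-2})$. So admissibility and the exponents are preserved, with a new $M$. They are also preserved, with the same $M$, when a small ball is dilated to unit size.

\begin{Proposition}\label{prop:main}
Given $\s_0\in\de\Om$, $U=B_R(\s_0)$ and $M$, there is $r>0$ such that the following hold with uniform constants. Let $L,\tilde L$ be admissible in $U$, with data $z,\tilde z$.
\begin{enumerate}
\item[(i)] $\Q\ge0$ on $H^1_0(\Om_r(\s_0))$.
\end{enumerate}
If $u,\tilde u$ are positive solutions of $Lu=0$, $\tilde L\tilde u=0$ in $\Om\cap U$ which vanish on $\de\Om$, then:
\begin{enumerate}
\item[(ii)] $u$ satisfies \emph{(P3)} in $B_r(\s_0)$;
\item[(iii)] $u(\xi_s)/u(\xi_t)\asymp(s/t)^{a(\xi)}$ for $\xi\in\de\Om\cap B_r(\s_0)$ and $0<s<t\le\min\{r,\varrho(\xi)\}$;
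\item[(iv)] $d\,|\n\log(\tilde u/u)|\le C(\|z-\tilde z\|_\infty+d)^\theta$ in $\Om_r(\s_0)$.
\end{enumerate}
\end{Proposition}

For small $\e>0$, the operator with potential $(1+\e)V$ is again admissible, with $2M$ in place of $M$. Thus (i) implies, on a ball of uniform size,
\begin{equation}\label{eq:coercive}
\Q(u)\ge\frac{\e}{1+\e}\int A\n u\cdot\n u .
\end{equation}

\begin{proof}
We use induction on $m=N-k(\s_0)$. Passing to a chart, we may assume that $\s_0=0$ and that $\Om$ and $\Sig$ are cones, with $E=E_0$ of codimension $m$. Let $\pi$ be the orthogonal projection onto $E$, and let $\rho=\dist(\cdot,E)$. Choose a unit vector $e\perp E$ such that $x+te\in\Om$ and $d(x+te)\asymp d(x)+t$ for $x\in\overline\Om$ and $t>0$.

By \eqref{eq:strata}, the induction hypothesis applies at each point of $\de\Om\setminus E$. Modulo dilations and translations along $E$ this set is compact. So the rescaled statements (i)--(iv) hold with common constants in the balls $B_{c\rho(\xi)}(\xi)$, for $\xi\in\de\Om\setminus E$ near $0$. If $m=1$ there are no such points, and the argument below needs only \eqref{eq:schauder}.

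\medskip\noindent\textbf{Step 1: homogeneous solutions.}
Let $z=(A,D)$ be constant and satisfy \eqref{eq:adm} at $0$. Blowing up this inequality shows that it holds at every point of $\Sig$. Let $\rho_A$ be the distance to $E$ in the metric $A^{-1}$. We consider functions that are invariant along $E$, and write $\oint$ for the integral over $\Om\cap E^\perp\cap\{1<\rho<2\}$. Minimize
\[
\oint\big(A\n w\cdot\n w-\delta_D^{-2}w^2\big)\Big/\oint\rho_A^{-2}w^2
\]
among functions $w$ that are homogeneous of degree $1-m/2$ and vanish on $\de\Om\setminus E$. For $A=\mathrm{Id}$ this is the problem in \eqref{eq:kappa}. Cutting off first along $E$ and then in $\log\rho$, we see that \eqref{eq:adm} holds for these $w$, with $\oint$ in place of $\int$. The problem is therefore coercive. Its minimum $\kappa^2\ge0$ is uniformly bounded, and it is attained by a positive $w$ with $w(e)=1$. Separating variables, we have
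\[
-\dv(A\n w)-\delta_D^{-2}w=\kappa^2\rho_A^{-2}w .
\]
The function $\phi_z=\rho_A^{\kappa}w$ solves $-\dv(A\n\phi_z)=\delta_D^{-2}\phi_z$ and is homogeneous of degree $a(0)=\kappa+1-m/2$.

Away from $E$, both $w$ and $\phi_z$ solve admissible equations. By (ii),
\begin{equation}\label{eq:wint}
\oint w^2d^{\gamma-2}\le C_\gamma\qquad(\gamma>0),
\end{equation}
and $\phi_z$ satisfies (P3) on balls $B_r(\xi)$ with $r\le c\rho(\xi)$. If $r\ge c\rho(\xi)$, we sum \eqref{eq:wint} over dyadic shells around $E$ and get
\[
\int_{\Om_r(\xi)}\phi_z^2d^{\gamma-2}\le C_\gamma r^{N-m}\sum_{j\ge0}(2^{-j}r)^{2\kappa+\gamma}\le C_\gamma r^{N-2+\gamma}\phi_z(\xi_r)^2 .
\]
So $\phi_z$ satisfies (P3) on all balls.

\medskip\noindent\textbf{Step 2: dependence on $z$.}
We claim that, for two such constant pairs and $\e=|z-\tilde z|$,
\begin{equation}\label{eq:holder}
|\tilde\kappa-\kappa|+d\,|\n\log(\phi_{\tilde z}/\phi_z)|\le C\e^\theta\quad\text{in }\Om .
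\end{equation}
We may assume that $\e>0$ is small. The function $\psi=\log(\tilde w/w)$ is homogeneous of degree $0$, and $\psi(e)=0$. By (iv) and \eqref{eq:schauder},
\begin{equation}\label{eq:psi}
d\,|\n\psi|\le C(\e+d)^\theta\quad\text{for }1\le\rho\le2 .
\end{equation}
Let $\zeta$ be homogeneous of degree $0$, locally Lipschitz, and zero near $\de\Om\setminus E$. Test the equation of $\tilde w$ with $w\zeta$, test that of $w$ with $\tilde w\zeta$, and subtract. The terms on $\rho=1$ and $\rho=2$ cancel by homogeneity. Using \eqref{eq:schauder}, we find
\begin{equation}\label{eq:green}
\Big|\oint w\tilde w\big(A\n\psi\cdot\n\zeta-(\tilde\kappa^2-\kappa^2)\rho_A^{-2}\zeta\big)\Big|
\le C\e\oint w\tilde w\Big(\frac{|\zeta|}{d^2}+\frac{|\n\zeta|}{d}\Big).
\end{equation}

Let $\chi=\min\{1,(d/(\e\rho)-1)_+\}$. On the support of $\n\chi$ we have $|\n\chi|\le C/d$ and, by \eqref{eq:psi}, $d|\n\psi|\le C\e^\theta$. On the support of $\chi$ we have $|\psi|\le C(1+\e^\theta|\log\e|)\le C$. Also, \eqref{eq:wint} with $\gamma=\theta/2$ gives
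\[
\oint_{d\ge\e}w\tilde w\,d^{-2}\le C\e^{-\theta/2}.
\]
Taking first $\zeta=\chi$ and then $\zeta=\chi\psi$ in \eqref{eq:green}, we conclude that
\[
|\tilde\kappa^2-\kappa^2|\le C\e^{\theta/2},\qquad\oint\chi\,w\tilde w\,|\n\psi|^2\le C\e^{\theta/2}.
\]
Since $w\tilde w\ge cd^{C}$, \eqref{eq:interp} bounds $d|\n\psi|$ by a positive power of $\e$ on $\{d\ge\e^{\theta'}\}$, provided $\theta'>0$ is small enough. On $\{d\le\e^{\theta'}\}$, \eqref{eq:psi} does the same. As $|\tilde\kappa-\kappa|^2\le|\tilde\kappa^2-\kappa^2|$ and $d\le\rho$, this proves \eqref{eq:holder}.

\medskip\noindent\textbf{Step 3: gluing.}
Now let $L$ be admissible with variable data $z$. We work in a small uniform neighborhood of $0$. For each $\xi\in\de\Om\setminus E$ choose a positive solution $u_\xi$ of $Lu_\xi=0$, vanishing on $\de\Om$, in a ball $B_{c\rho(\xi)}(\xi)$. It exists by \eqref{eq:coercive} at $\xi$: solve the Dirichlet problem in the doubled ball, with the indicator function of the outer shell as right-hand side. On this ball $z$ differs from $z(\pi\xi)$ by $O(\rho^\alpha)$. So, after decreasing $c$, the rescaled form of (iv) gives
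\begin{equation}\label{eq:local}
d\,\Big|\n\log\frac{u_\xi}{u_{\xi'}}\Big|\le C\Big(\frac d\rho\Big)^\theta,\qquad
d\,\big|\n\log u_\xi-X^0\big|\le C\Big(\rho+\frac d\rho\Big)^\theta
\end{equation}
at the points $x$ within $c\rho(x)$ of $\xi$ and $\xi'$. Here $X^0(x)=(\n\log\phi_{z(\pi x)})(x)$.

Take a Whitney cover by balls $B_i=B_{d(x_i)/4}(x_i)$, and a subordinate partition of unity $\zeta_i$ with $|\n\zeta_i|\le C/d$. Let $\xi^i$ be a boundary point nearest to $x_i$. Define
\[
X_i=\begin{cases}\n\log\phi_{z(\pi x_i)}&\text{if }d(x_i)\ge\rho(x_i)^2,\\ \n\log u_{\xi^i}&\text{if }d(x_i)<\rho(x_i)^2,\end{cases}
\qquad X=\sum_i\zeta_iX_i .
\]
On $B_i$ we have $\rho\le Cd/\rho$ in the first case and $d/\rho\le C\rho$ in the second. By \eqref{eq:holder} and \eqref{eq:local}, each $X_i$ on $B_i$, and hence also $X$, satisfies
\begin{align}
d\,|X-X^0|&\le C\rho^\theta,\label{eq:X1}\\
d\,|X-\n\log u_\xi|&\le C(d/\rho)^\theta\quad\text{in }\Om_{c\rho(\xi)}(\xi).\label{eq:X2}
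\end{align}
Since $\min\{\rho,d/\rho\}\le\sqrt d$, we obtain, with a smaller $\theta$,
\begin{equation}\label{eq:close}
|X_i-X|\le Cd^{\theta-1}\quad\text{in }B_i .
\end{equation}

Each $X_i$ satisfies (P1) and (P2) in $B_i$. Indeed, in the second case it comes from an exact solution. In the first case, freezing the coefficients produces relative errors $O(\rho^\alpha)=O(d^{\alpha/2})$. Since $\sum\n\zeta_i=0$,
\[
\dv(AX)=\sum_i\zeta_i\dv(AX_i)+\sum_i\n\zeta_i\cdot A(X_i-X).
\]
So \eqref{eq:close} shows that $X$ satisfies (P1) and (P2). In the same way, because each $X_i$ is a gradient, $|\operatorname{curl}X|\le Cd^{\theta-2}$.

Fix a small $t_0>0$ and define
\[
\log\Phi(x)=-\int_0^{t_0}X(x+te)\cdot e\,dt .
\]
Differentiating in the sense of distributions, we get
\begin{equation}\label{eq:grad}
|\n\log\Phi(x)-X(x)|\le|X(x+t_0e)|+C\int_0^{t_0}(d(x)+t)^{\theta-2}dt\le Cd(x)^{\theta-1}.
\end{equation}
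Hence $\Phi$ satisfies (P1) and (P2), and \eqref{eq:X1}, \eqref{eq:X2} hold for $\n\log\Phi$.

It remains to check (P3) on $B_r(\xi)$. Let $\phi=\phi_{z(\pi\xi)}$ if $r\ge\rho(\xi)^2$, and $\phi=u_\xi$ otherwise. By \eqref{eq:holder}, \eqref{eq:X1} and \eqref{eq:X2}, we have $d|\n\log(\Phi/\phi)|\le Cr^\theta$ in $\Om_{Kr}(\xi)$. By \eqref{eq:chain},
\[
\frac{\Phi(x)}{\Phi(\xi_r)}\le C\Big(\frac r{d(x)}\Big)^{Cr^\theta}\frac{\phi(x)}{\phi(\xi_r)},\qquad x\in\Om_r(\xi).
\]
The function $\phi$ satisfies (P3), by Step 1 or by the induction hypothesis. Using this with exponent $\gamma/2$, we obtain (P3) for $\Phi$ with exponent $\gamma$ as soon as $Cr^\theta\le\gamma/4$. Larger radii follow by a covering argument and (P1). Thus $\Phi$ is a profile for $L$ near $0$, with uniform constants.

\medskip\noindent\textbf{Step 4: conclusion.}
Lemma \ref{lem:pos} gives (i), hence \eqref{eq:coercive}, and then shows that $\Phi$ vanishes on $\de\Om$. By Lemma \ref{lem:comp}, $u/\Phi$ is comparable to a constant near $0$. This gives (ii), and reduces (iii) to the same statement for $\Phi$.

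If $\xi\in E$, we integrate \eqref{eq:X1} along the ray $\xi+te$ and use the homogeneity of $\phi_{z(\xi)}$. If $\xi\notin E$, then $\varrho(\xi)\le\rho(\xi)$ by \eqref{eq:strata}. We integrate \eqref{eq:X2} along the same ray for $t\le c\rho(\xi)$ and use (iii) for $u_\xi$. The remaining range $c\rho(\xi)\le t\le\rho(\xi)$ is covered by (P1). This proves (iii).

Finally, let $\tilde\Phi$ be the profile of $\tilde L$. Use \eqref{eq:holder} and \eqref{eq:X1} where $d\ge\rho^2$, and \eqref{eq:X2} with (iv) for $u_\xi,\tilde u_\xi$ where $d<\rho^2$. This gives
\[
d\,|\n\log(\tilde\Phi/\Phi)|\le C(\|z-\tilde z\|_\infty+d)^\theta .
\]
By Lemma \ref{lem:comp}, a bound of the same form holds for the oscillation of $\log(\tilde u/u)$ on $B_{d(x)/2}(x)$. Now \eqref{eq:interp} gives (iv).
\end{proof}

\section{Existence of $\lambda^*$ and of minimizers}\label{s:lambda}

From now on $\Om$ is bounded. To treat both denominators at once, let $W$ be any weight with $0<W\le Cd^{-2}$ a.e., and define $\mu_\lambda$ with denominator $\int qWu^2$. Put $\omega=\eta\delta^{-2}$, so that $0<\omega\le Cd^{\alpha-2}$, and
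\[
\Q_\mu(u)=\int_\Om p|\n u|^2-\mu\int_\Om qWu^2,\qquad
\Lambda(\mu)=\inf\Big\{\Q_\mu(u):u\in H^1_0(\Om),\ \int_\Om\omega u^2=1\Big\}.
\]

\begin{Lemma}\label{lem:abstract}
Let $\mu^*>0$, and assume that:
\begin{enumerate}
\item[(H1)] $\Lambda(\mu)=-\infty$ for $\mu>\mu^*$;
\item[(H2)] for each $\s\in\de\Om$ there is $r>0$ such that $\Q_{\mu^*}(u)\ge\int u^2d^{\alpha-2}$ on $H^1_0(\Om_r(\s))$.
\end{enumerate}
Then $\lambda^*=\Lambda(\mu^*)$ is finite and the conclusions of Theorem \ref{th:plateau} hold. For $\mu<\mu^*$, $\Lambda(\mu)$ has a positive minimizer $\varphi_\mu$. With $J(\mu)=\int qW\varphi_\mu^2$ we have
\[
\lambda-\lambda^*=\int_{\mu_\lambda}^{\mu^*}J(\mu)\,d\mu\qquad(\lambda\ge\lambda^*).
\]
Finally, $\mu_{\lambda^*}$ is attained if and only if $J(\mu)$ stays bounded as $\mu\uparrow\mu^*$. In that case the normalized positive minimizer is a weak limit of the $\varphi_\mu$.
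\end{Lemma}

\begin{proof}
A partition of unity $\sum\chi_i^2=1$ and (H2) give
\[
\Q_{\mu^*}(u)\ge\int u^2d^{\alpha-2}-C\int u^2\ge-C'\int\omega u^2,
\]
because $\omega$ is bounded below on compact subsets of $\Om$. So $\lambda^*$ is finite. For $0\le\mu<\mu^*$ it follows that
\[
\Q_\mu(u)\ge(1-\mu/\mu^*)\int p|\n u|^2-C\int\omega u^2 ,
\]
and for $\mu<0$ coercivity is clear. The embedding $H^1_0(\Om)\subset L^2(\omega\,dx)$ is compact, by the Hardy inequality and Rellich's theorem. Hence $\varphi_\mu$ exists. By Harnack's inequality, minimizers have a strict sign and are unique up to a factor.

On $(-\infty,\mu^*]$ the function $\Lambda$ is concave and strictly decreasing. It is continuous up to $\mu^*$, being an infimum of decreasing affine functions. It tends to $+\infty$ as $\mu\to-\infty$, since otherwise the $\varphi_\mu$ would have a nonzero weak limit $u$ with $\int Wu^2=0$. Now $\mu_\lambda\ge\mu$ if and only if $\Lambda(\mu)\ge\lambda$. So by (H1), $\mu_\lambda=\mu^*$ for $\lambda\le\lambda^*$. For $\lambda>\lambda^*$ we have $\mu_\lambda=\Lambda^{-1}(\lambda)$, with minimizer $\varphi_{\mu_\lambda}$. A minimizer for some $\lambda<\lambda^*$ would give $\Lambda(\mu^*)\le\lambda$, which is false. The integral formula holds because $-J(\mu)$ is a supergradient of $\Lambda$ at $\mu$.

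If $J$ stays bounded, then $\varphi_\mu$ is bounded in $H^1_0(\Om)$. A weak limit $u$ satisfies $\int\omega u^2=1$ and $-\dv(p\n u)-\mu^*qWu=\lambda^*\omega u$. Hence it is a minimizer. Conversely, if $u$ is a normalized minimizer at $\lambda^*$, then
\[
\lambda^*+(\mu^*-\mu)J(\mu)\le\Q_\mu(\varphi_\mu)\le\Q_\mu(u)=\lambda^*+(\mu^*-\mu)\int qWu^2 ,
\]
and $J$ is bounded.
\end{proof}

\section{Proof of Theorems \ref{th:plateau} and \ref{th:crit} and of Corollary \ref{cor:edge}}

\begin{proof}[Proof of Theorem \ref{th:plateau}]
Take $W=\delta^{-2}$. If $\mu>\mu^*$, there are $\s\in\Sig$ and $\zeta\in C_c^\infty(T_\s\Om)$ with
\[
p(\s)\int|\n\zeta|^2<\mu q(\s)\int\delta_\s^{-2}\zeta^2 .
\]
For small $t$ the function $u_t=\zeta((\cdot-\s)/t)$ is supported in $\Om$. It satisfies $\Q_\mu(u_t)\le-ct^{N-2}$ and $\int\omega u_t^2\le Ct^{N-2+\alpha}$. This proves (H1).

For $\mu^*/2\le\mu<\mu^*$, the operator $-\dv(p\n)-\mu q\delta^{-2}-d^{\alpha-2}$ is admissible, with $A=p\,\mathrm{Id}$, $D=(\mu q)^{-1}\mathrm{Id}$ and $M$ independent of $\mu$. Proposition \ref{prop:main}(i) gives (H2) as $\mu\uparrow\mu^*$. Now apply Lemma \ref{lem:abstract}.
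\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Let $\mu^*/2\le\mu<\mu^*$. Since $\Lambda(\mu)$ is bounded, $\varphi_\mu$ solves an admissible equation with exponents $a_\mu$ and with $M$ independent of $\mu$. Cover $\de\Om$ by finitely many balls given by Proposition \ref{prop:main}.

Fix $x\in\Om$. For $-1\le j\le N-1$ choose $y_j\in\Om$ with $|y_j-x|\le Cr_j(x)$ and $d(y_j)\asymp r_j(x)$, where $y_{N-1}=x$ and $y_{-1}$ is a fixed point. We claim that
\[
\varphi_\mu(y_j)/\varphi_\mu(y_{j-1})\asymp(r_j/r_{j-1})^{a_\mu(\s_j(x))} .
\]
If $r_j\ge r_{j-1}/2$, both sides are comparable to $1$. Otherwise $k(\s_j)=j$ and $\varrho(\s_j)\ge r_{j-1}/2$, so the claim follows from (iii) and Harnack's inequality. Multiplying over $j$ gives $\varphi_\mu\asymp\varphi_\mu(y_{-1})\Psi_\mu$. By (ii) with $\gamma=\alpha$ and Harnack's inequality,
\[
1=\int\omega\varphi_\mu^2\asymp\varphi_\mu(y_{-1})^2 .
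\]
Therefore $\varphi_\mu\asymp\Psi_\mu$ and $J(\mu)\asymp I(\mu)$, uniformly in $\mu$.

As $\mu\uparrow\mu^*$, \eqref{eq:kappa} shows that $a_\mu\downarrow a_{\mu^*}$. Hence $\Psi_\mu\uparrow\Psi_{\mu^*}$ and $I(\mu)\uparrow I(\mu^*)$. All the assertions now follow from Lemma \ref{lem:abstract}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:edge}]
Write $r=r_{N-2}$ and $\s=\s_{N-2}$. On $\de\Om\setminus\Gamma$ we have $a_\mu=\frac12+(\frac14-\mu q/p)^{1/2}$. On $\Gamma$ we have $a_\mu=\kappa_\mu=\mathcal E(\beta,\mu q/p)^{1/2}$, where $\mathcal E(\beta,t)$ is the bottom of the Dirichlet spectrum of
\[
-\frac{d^2}{dy^2}-\frac{t}{\sin^2\min\{y,\beta-y,\pi/2\}}\qquad\text{on }(0,\beta).
\]
By \eqref{eq:holder}, $\kappa_\mu$ is H\"older continuous on $\Gamma$, uniformly in $\mu$. Integrating \eqref{eq:Psi} along the normals to the faces gives
\begin{equation}\label{eq:edge}
I(\mu)\asymp\int_{\de\Om}\frac{r(\xi)^{2\kappa_\mu(\s(\xi))-1}}{\sqrt{\frac14-\mu q(\xi)/p(\xi)}}\,d\xi .
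\end{equation}
Indeed, the region $d\le cr$ contributes the right-hand side, and the rest contributes at most a constant times as much.

The function $\mathcal E(\beta,\cdot)$ is finite, continuous and decreasing for $t\le1/4$. The Hardy constant of the sector is the largest such $t$ with $\mathcal E(\beta,t)\ge0$. For $\beta>\pi$ and $t<1/4$, let $\psi$ be the normalized ground state. The potential is constant on the middle interval, and varying the length of that interval gives
\begin{equation}\label{eq:hadamard}
\de_\beta\mathcal E=-(t+\mathcal E)\,\psi(\beta/2)^2 .
\end{equation}

(1) Here $\mu^*<1/4$, so $\mathcal E(\max\beta,\mu^*)=0$. For smaller angles the Hardy constant exceeds $\mu^*$, so $\mathcal E>0$. By \eqref{eq:hadamard}, $\kappa_{\mu^*}^2\asymp\max\beta-\beta$ on $\Gamma$. By \eqref{eq:edge}, $I(\mu^*)\asymp\int_\Gamma\kappa_{\mu^*}^{-1}$.

(2) and (3). By \eqref{eq:hadamard}, $\mathcal E$ is Lipschitz in $\beta$ near $\beta_c$, uniformly as $t\uparrow1/4$. Since $\mathcal E(\beta_c,\frac14)\ge0>\mathcal E(\beta,\frac14)$ for $\beta>\beta_c$, we get $\mathcal E(\beta_c,\frac14)=0$. For $\beta=\beta_c$, Proposition \ref{prop:main}(iii) gives $\psi\asymp\min\{y,\beta-y\}^{1/2+\sqrt{1/4-t}}$, uniformly as $t\uparrow1/4$. Hence $-\de_t\mathcal E\asymp(\frac14-t)^{-1/2}$, and so
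\[
\mathcal E(\beta_c,t)\asymp(\tfrac14-t)^{1/2}.
\]
With $\e=\frac14-\mu$ and $g=1-q/p$, this means that $\kappa_\mu\asymp(\e+g)^{1/4}$ on $\Gamma$. Then \eqref{eq:edge} gives
\[
I(\mu)\asymp\int_\Gamma(\e+g)^{-3/4}\,d\s .
\]
The upper bound uses the assumptions on $g$. For the lower bound, restrict \eqref{eq:edge} to $r\le r_*:=c(\e+g(\s))^{1/\alpha}$. There $g(\xi)\le C(\e+g(\s))$, while $r_*^{2\kappa_\mu}\ge c$. Both assertions now follow from Theorem \ref{th:crit}.
\end{proof}

\section{Proof of Theorem \ref{th:measure}}

Write $s=\log(h/G)$ and $W=W_\nu=\frac14|\n s|^2$. We have $|\n\log h|+|\n\log G|\le C/d$, and $G\le Ch$ by the maximum principle. Hence $-C\le s\le C\log(C/d)$. The field
\[
Y=hG\,\n s=G\n h-h\n G
\]
satisfies $\dv Y=hf$. So $\n s\neq0$ a.e.\ in $\{f>0\}$. On the connected set $\Om\setminus\supp f$ the function $s$ is analytic, and it is nonconstant because the flux of $Y$ is nonzero. Thus $0<W\le Cd^{-2}$ a.e.

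We use the following classical facts on Lipschitz domains \cite{JK}. If two positive harmonic functions in $\Om_{Kr}(\xi)$ vanish on $\de\Om\cap B_{Kr}(\xi)$, the logarithm of their ratio has oscillation at most $C(t/r)^\theta$ on $\Om_t(\xi)$ for $t\le r$. Away from the pole, the harmonic measure of $B_t(\xi)$ is comparable to $t^{N-2}$ times the Green function at $\xi_t$. Finally, $h$ vanishes continuously on $\de\Om\setminus\Sig$.

\begin{Lemma}\label{lem:harm}
For $\xi\in\de\Om$, small $r$ and $\gamma>0$,
\begin{gather}
d\,|\n s|\le C(d/\delta)^\theta\ \text{ in }\Om,\qquad s\ge s(\xi_r)-C\ \text{ in }\Om_r(\xi),\label{eq:s}\\
\int_{\Om_r(\xi)}hG\,d^{\gamma-2}\le C_\gamma r^{N-2+\gamma}(hG)(\xi_r),\label{eq:hG}
\end{gather}
with constants independent of $\nu$. If $\zeta\in C^\theta(\overline\Om)$ and $|\n\zeta|\le Cd^{\theta-1}$, then
\begin{equation}\label{eq:flux}
\int_\Om\dv(\zeta Y)\,dx=\int_\Sig\zeta\,d\nu .
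\end{equation}
\end{Lemma}

\begin{proof}
The first estimate follows from the first fact above and \eqref{eq:interp}. For the second, let $G_r$ be the Green function of $\Om$ with a pole at distance comparable to $r$ from both $\de\Om$ and $\Om_{Kr}(\xi)$. Normalize it by $G_r(\xi_r)=1$. In $\Om_r(\xi)$ we have $G\asymp G(\xi_r)G_r$, while $h\ge c\,h(\xi_r)G_r$ by the maximum principle.

For \eqref{eq:hG}, let $\varpi$ be the harmonic measure of a Lipschitz box in $\Om$ of size $Kr$ at $\xi$, taken from an interior point at depth comparable to $r$. For $y\in\de\Om\cap B_{2r}(\xi)$ and $t\le r$,
\[
\varpi(B_t(y))\asymp(t/r)^{N-2}G(y_t)/G(\xi_r).
\]
Let $e$ be the inward direction of the local graph. The function $h(\cdot+te)$ is harmonic near the closed box, so $\int h(y+te)\,d\varpi(y)\le Ch(\xi_r)$. By Harnack's inequality,
\[
t^{-2}\int_{\Om_r(\xi)\cap\{t/2<d\le t\}}hG\le Cr^{N-2}(hG)(\xi_r).
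\]
Multiply by $t^\gamma$ and sum over dyadic $t$.

In particular $\int|Y|d^{\theta-1}\le C\nu(\Sig)$. By Fubini's theorem it is enough to prove \eqref{eq:flux} for $h=h_\xi$. It holds for constant $\zeta$, so we may assume $\zeta(\xi)=0$. Cutting off $\zeta$ in $B_r(\xi)$ changes the left-hand side by at most $C\int_{\Om_{2r}(\xi)}hG\,d^{\theta-2}$, which tends to $0$ with $r$. If $\zeta$ vanishes near $\xi$, then $h\le CG$ on its support, so $|\zeta Y|/d\le CG^2/d^2\in L^1$. A cut-off at $\de\Om$ then shows that the left-hand side is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:measure}]
\textbf{Step 1: a profile.}
Let $\frac12\le\mu<1$. The function $\tau=\frac12\sqrt{1-\mu q/p}$ is bounded in $C^{\alpha/2}(\Sig)$, uniformly in $\mu$. Its Whitney extension satisfies $\min_\Sig\tau\le\tau\le\frac12$ and
\[
|\n\tau|\le C\delta^{\alpha/2-1},\qquad|(1-4\tau^2)p-\mu q|\le C\delta^{\alpha/2}.
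\]
We claim that $\Phi_\mu=\sqrt{hG}\,e^{-\tau s}$ is a profile for $-\dv(p\n)-\mu qW$, with constants independent of $\mu$.

Up to a term $O(d^{\theta-1})$, the field $\n\log\Phi_\mu$ equals $X=\frac12\n\log(hG)-\tau\n s$. This gives (P1). A direct computation gives
\[
\dv X+|X|^2+(1-4\tau^2)W=-(\tfrac12+\tau)\frac fG-\n\tau\cdot\n s=O(d^{\theta-2}).
\]
Multiply by a regularization $\bar p$ of $p$ with $|\bar p-p|\le Cd^\alpha$ and $|\n\bar p|\le Cd^{\alpha-1}$. Since $\delta^{\alpha/2}W\le Cd^{\theta-2}$ by \eqref{eq:s}, we obtain (P2). By \eqref{eq:s} again, in $\Om_r(\xi)$ we have
\[
\tau s\ge(\tau s)(\xi_r)-C-Cr^{\alpha/2}|\log r| .
\]
So (P3) follows from \eqref{eq:hG}.

Adding $O(d^{\alpha-2})$ to the potential does not affect these properties. Lemma \ref{lem:pos} therefore gives (H2) with $\mu^*=1$, on letting $\mu\uparrow1$. It follows that $\Q_\mu(u)\ge(1-\mu)\int p|\n u|^2$ on small balls. By the same lemma, $\Phi_\mu\in H^1_0(\Om)$.

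\medskip\noindent\textbf{Step 2: its weighted norm.}
Let $\chi\in C^1(\overline\Om)$. The field $Y_1=\chi^2e^{-2\tau s}Y/(2\tau)$ satisfies $|Y_1|/d\le C_\mu\Phi_\mu^2/d^2\in L^1$, so its divergence has integral zero. Subtract this from \eqref{eq:flux} with $\zeta=\chi^2/(2\tau)$. We get
\[
\int_\Om\dv(\chi^2TY)=\int_\Sig\frac{\chi^2}{2\tau}\,d\nu,\qquad T=T(\tau,s)=\int_0^se^{-2\tau t}\,dt .
\]
The term in which $s$ is differentiated equals $4\chi^2W\Phi_\mu^2$. Since $|T|+|\de_\tau T|\le C(1+s^2)$, all other terms are bounded by $ChG\,d^{\theta-2}$, uniformly in $\mu$. Hence
\begin{equation}\label{eq:mass}
4\int_\Om\chi^2W\Phi_\mu^2\,dx=\int_\Sig\frac{\chi^2\,d\nu}{\sqrt{1-\mu q/p}}+O(1).
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
To prove (H1), let $\mu'>1$. Choose $\chi$ equal to $1$ near a point of $\Sig$ where $q=p$, and supported where $\mu'q\ge(1+c)p$. Let $\Phi^0_\mu$ be the profile of Step 1 for the choice $q=p$. By \eqref{eq:gs} and (P3),
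\[
\Q_{\mu'}(\chi\Phi^0_\mu)\le C-c\int p\chi^2W(\Phi^0_\mu)^2,\qquad\int\omega(\chi\Phi^0_\mu)^2\le C .
\]
By \eqref{eq:mass}, the first expression tends to $-\infty$ as $\mu\uparrow1$. So (H1) holds and Lemma \ref{lem:abstract} applies.

Since $\Lambda(\mu)$ is bounded on $[\frac12,1)$, $\Phi_\mu$ is a profile with uniform constants for the equation of $\varphi_\mu$. Also $\int\omega\Phi_\mu^2\asymp1$. Lemma \ref{lem:comp} and Harnack's inequality give $\varphi_\mu\asymp\Phi_\mu$. Now take $\chi=1$ in \eqref{eq:mass}. Both integrals there are bounded below by a positive constant, so
\[
J(\mu)\asymp\int_\Sig\frac{d\nu}{\sqrt{1-\mu q/p}} .
\]
The theorem follows from Lemma \ref{lem:abstract} and monotone convergence.
\end{proof}

\end{document}
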